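\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[breaklinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}

\begin{document}
\title[Functional equations of the Herglotz-Zagier-Novikov function]
{A short proof of the functional equations of the Herglotz-Zagier-Novikov function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F67; Secondary 30D05, 33B30}
\keywords{Herglotz-Zagier-Novikov function, functional equations, double logarithm}

\begin{abstract}
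We give a short proof of the two, three and six-term functional equations found by
Choie and Kumar for the Herglotz-Zagier-Novikov function $\F(x;u,v)$. The function is
written as the integral of $-\log(1-X)\,d\log(1-Y)$ along a path. The two-term equation
is then the product rule, and the three-term equation is the integral of one exact
differential. The argument applies directly to all $x$ in the cut plane and to $u,v$
on the unit circle. It also gives a form of the three-term equation with four
dilogarithms in place of nine.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Motivation}

The Kronecker limit formula of Zagier \cite{zagier1975} for a real quadratic field is
expressed through the Herglotz function $F(x)$, which satisfies a two-term and a
three-term functional equation. A later limit formula, due to Novikov \cite{novikov},
involves instead the integral
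\begin{align}\label{defn}
\F(x;u,v):=\int_0^1\frac{\log(1-ut^x)}{v^{-1}-t}\,dt,\qquad \re(x)>0.
\end{align}
Choie and Kumar \cite{ck} named it the \emph{Herglotz-Zagier-Novikov function}. Their
main result \cite[Theorem 2.3]{ck}, restated as Theorem \ref{main} below, consists of
two, three and six-term functional equations for it.

Their proof differentiates \eqref{defn} with respect to $x$, establishes functional
equations for the derivative, and integrates back. This leaves two constants of
integration. These are found from a separate theorem on the values of $\F$ at rational
$x$, with the help of the dilogarithm identities of Euler and Landen. That theorem
follows the treatment of $F(p/q)$ by Radchenko and Zagier \cite[Section 4]{raza}.

Several generalizations have appeared since. Dixit, Sathyanarayana and Sharan
\cite[Section 4]{dss} use double series to prove a two-term equation for a
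one-parameter deformation of $\F$. Choie and Kumar \cite{ck2} obtain functional
equations in higher weight for $|u|=|v|=1$, and Bansal, Maji and Singh \cite{bms} study
analogues of \eqref{defn} with more logarithms. The proof in \cite{ck} remains the only
one of the whole of Theorem \ref{main} that we know of.

In this note $x$ is kept fixed. Put $\ell(z):=\log(1-z)$, write $x=a/b$, and follow the
path $X=ut^a$, $Y=vt^b$ for $0\le t\le1$. Along it,
\begin{align*}
\F(x;u,v)=-\int\ell(X)\,d\ell(Y).
\end{align*}
The two-term equation comes from differentiating $\ell(X)\ell(Y)$. The three-term
equation involves the three integrands
\begin{align*}
\ell(X)\,d\ell(Y),\qquad \ell(XY)\,d\ell(Y),\qquad \ell(X)\,d\ell(XY),
\end{align*}
and all three appear when one explicit combination of dilogarithms is differentiated.
Everything vanishes at $t=0$, so neither computation leaves a constant to be found.
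The result is a shorter three-term equation, Theorem \ref{short}. To rewrite it in the
form given in \cite{ck} we put $x=1$, as is done there, and use the same differential
once more. The six-term equation is the sum of two three-term equations, again as in
\cite{ck}.

The differential we use, Lemma \ref{dK}, is not new. It is that of the double logarithm
(see \cite{gon} and \cite[Chapter II]{zagierdilog}), and one of its partial derivatives
is used in \cite[Section 4]{raza}. Its algebraic counterpart is the three-term relation
among the Steinberg symbols $\{1-X,1-Y\}$; see Busuioc \cite{bus} and Sharifi and
Venkatesh \cite{sv}. One of its dilogarithms also occurs, along the path with $u=v=1$,
in the three-term equation for a Mordell-Tornheim series in \cite[Theorem 1.2]{dss}.
Our contribution is the observation that, along the path above, this differential is
the three-term equation of $\F$.

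We state the results in Section \ref{results} and prove them in Section \ref{proofs}.

\section{Functional equations of $\F(x;u,v)$}\label{results}

Logarithms are principal, and $\Li(z):=-\int_0^z\ell(s)\,ds/s$ on
$\C\setminus[1,\infty)$. The symbol $d\log f$ means $df/f$ and involves no choice of
branch. As in \cite{ck}, let
\begin{gather*}
\C':=\C\setminus(-\infty,0],\\
\D':=\{z:0<|z|\le1,\ z\ne1\},\qquad \D_1':=\{z:|z|=1,\ z\neq1\}.
\end{gather*}
The following representation gives $\F(x;u,v)$ its meaning for $x\in\C'$.

\begin{proposition}\label{path}
Let $u,v\in\D'$. Then $\F(x;u,v)$ continues analytically to $x\in\C'$, and
\begin{align}\label{path eqn}
\F\left(\frac ab;u,v\right)=-\int_{t=0}^1\ell(ut^a)\,d\ell(vt^b)
\qquad(\re(a)>0,\ \re(b)>0).
\end{align}
\end{proposition}

For $|u|,|v|<1$ the continuation is given in \cite{ck} by a double series. The two
agree because analytic continuation to $\C'$ is unique.

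\subsection{The two, three and six-term equations}

\begin{theorem}[Choie and Kumar]\label{main}
Let $x\in\C'$, and put
\begin{align*}
E(x;u,v):=\F(x;u,v)-\F(x+1;uv,v)-\F\left(\frac{x}{x+1};u,uv\right).
\end{align*}
\textup{(1)} If $u,v\in\D'$, then
\begin{align}\label{two}
\F(x;u,v)+\F\left(\frac1x;v,u\right)=-\ell(u)\ell(v).
\end{align}
\textup{(2)} If $u,v,uv\in\D'$, then
\begin{align}\label{three}
E(x;u,v)&=\ell(u)\ell(uv)+\Li(u)-\Li\left(\frac{v}{v-1}\right)
+2\Li\left(\frac{u}{u-1}\right)\nonumber\\
&\quad-\Li\left(\frac{u-v}{1-v}\right)
-\left(\frac1{x+1}-\frac12\right)\Li(uv)\nonumber\\
&\quad-\sum_{w^2=uv}\left\{\Li\left(\frac{u+w}{u-1}\right)
-\Li\left(\frac{v+w}{v-1}\right)\right\}.
\end{align}
\textup{(3)} If $u,v,uv\in\D_1'$, then
\begin{align}\label{six}
&E(x;u,v)+E(x;u^{-1},v^{-1})\nonumber\\
&=\ell(u)\ell(uv)+\ell(u^{-1})\ell\left((uv)^{-1}\right)
+2\log\left(\frac{u}{u-1}\right)\ell(u)-\frac12\log^2(-u)\nonumber\\
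&\quad-\log\left(\frac{v}{v-1}\right)\ell(v)
+\left(\frac1{x+1}-\frac12\right)\left(\frac12\log^2(-uv)+\frac{\pi^2}{6}\right)
\nonumber\\
&\quad-\Li\left(\frac{u-v}{1-v}\right)
-\sum_{w^2=uv}\left\{\Li\left(\frac{u+w}{u-1}\right)
-\Li\left(\frac{v+w}{v-1}\right)\right\}\nonumber\\
&\quad-\Li\left(\frac{u-v}{u(1-v)}\right)
-\sum_{r^2=u/v}\Li\left(\frac{1+r}{1-u}\right)
+\sum_{r^2=v/u}\Li\left(\frac{1+r}{1-v}\right).
\end{align}
\end{theorem}

\begin{remark}
The sums over the two square roots are written in \cite{ck} with factors $e^{\pi ij}$,
$j=1,2$. The condition $uv\neq1$ in (3) is implicit there, since neither $\log(1-uv)$
nor $\F(x/(x+1);u,uv)$ is defined when $uv=1$.
\end{remark}

\subsection{A shorter three-term equation}
For $\re(y)<1$ and $\re(z)<1$, define
\begin{align}\label{K}
K(y,z):=\Li(y)+\Li\left(\frac{z}{z-1}\right)-\Li\left(\frac{y-z}{1-z}\right).
\end{align}
We reach \eqref{three} through the following identity, which has no square roots and no
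products of logarithms.

\begin{theorem}\label{short}
For $x\in\C'$ and $u,v,uv\in\D'$,
\begin{align}\label{short eqn}
E(x;u,v)=-K(u,uv)-\frac{\Li(uv)}{x+1}.
\end{align}
\end{theorem}

\section{Proofs}\label{proofs}

\subsection{Proof of the integral representation and the two-term equation}

\begin{proof}[Proof of Proposition \ref{path}]
The right-hand side of \eqref{path eqn} is
\begin{align*}
I(a,b):=\int_0^1\ell(ut^a)\,\frac{bvt^{b-1}}{1-vt^b}\,dt.
\end{align*}
Both $1-ut^a$ and $1-vt^b$ have positive real part on the closed interval $[0,1]$. So
the integrand is $O(t^{\re(b)-1})$, locally uniformly in $(a,b)$, and $I$ is
holomorphic. Substituting $t^c$ for $t$ gives $I(ca,cb)=I(a,b)$ for $c>0$. By the
identity theorem this holds for all $c$ in the sector $\re(ca)>0$, $\re(cb)>0$. Hence
$I(a,b)$ depends only on $x=a/b$. It equals $I(\sqrt x,1/\sqrt x)$, which is
holomorphic on $\C'$, and for $\re(x)>0$ it equals $I(x,1)$, which is \eqref{defn}.
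\end{proof}

Given $x\in\C'$, we now fix
\begin{align*}
a=\sqrt x,\qquad b=1/\sqrt x,\qquad X=ut^a,\qquad Y=vt^b.
\end{align*}
All integrals below run from $t=0$ to $t=1$.

\begin{proof}[Proof of Theorem \ref{main}(1)]
By \eqref{path eqn}, the left-hand side of \eqref{two} is
\begin{equation*}
-\int\ell(X)\,d\ell(Y)-\int\ell(Y)\,d\ell(X)
=-\int d\bigl(\ell(X)\ell(Y)\bigr)=-\ell(u)\ell(v).\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of the three-term equations}

\begin{lemma}\label{dK}
The function $K$ is holomorphic for $\re(y),\re(z)<1$, and $K(0,0)=0$. Where
$yz(y-z)\ne0$,
\begin{align}\label{dK eqn}
dK(y,z)=-\ell(y)\,d\ell(z)+\ell(y)\,d\log\frac{y-z}{y}-\ell(z)\,d\log\frac{y-z}{z}.
\end{align}
\end{lemma}

\begin{proof}
Let $s=(y-z)/(1-z)$. Then $1-s=(1-y)/(1-z)$ is a quotient of two numbers with positive
real part, so $s\notin[1,\infty)$ and $\ell(s)=\ell(y)-\ell(z)$. Thus $\Li(s)$ is
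holomorphic in $(y,z)$, and so are its specializations to $z=0$ and to $y=0$, which are
the other two terms of \eqref{K}. All three vanish at the origin. From
$d\Li(s)=-\ell(s)\,d\log s$ we get
\begin{align*}
d\Li(y)&=-\ell(y)\,d\log y,\\
d\Li\left(\frac{z}{z-1}\right)&=\ell(z)\bigl(d\log z-d\ell(z)\bigr),\\
-d\Li\left(\frac{y-z}{1-z}\right)
&=\bigl(\ell(y)-\ell(z)\bigr)\bigl(d\log(y-z)-d\ell(z)\bigr).
\end{align*}
The sum of these is \eqref{dK eqn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{short}]
For $0<t\le1$ the numbers $X$, $Y$ and $XY=uvt^{a+b}$ lie in $\D'$, so
\eqref{dK eqn} applies to $(y,z)=(X,XY)$. The two quotients in it become $1-Y$ and
$(1-Y)/Y$, and therefore
\begin{align*}
dK(X,XY)=-\ell(X)\,d\ell(XY)+\ell(X)\,d\ell(Y)-\ell(XY)\,d\ell(Y)+\ell(XY)\,d\log Y.
\end{align*}
Since $d\log Y=\frac{b}{a+b}\,d\log(XY)$, the last term is $-\frac1{x+1}\,d\Li(XY)$.
Integrate, and apply \eqref{path eqn} to the first three terms with the exponents
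$(a,a+b)$, $(a,b)$ and $(a+b,b)$. This gives
\begin{align*}
K(u,uv)=\F\left(\frac{x}{x+1};u,uv\right)-\F(x;u,v)+\F(x+1;uv,v)-\frac{\Li(uv)}{x+1},
\end{align*}
which is \eqref{short eqn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Along a segment $(yt,zt)$ the two quotients in \eqref{dK eqn} are constant, so only the
first term survives. Integrating it, we get
\begin{align}\label{at1}
K(y,z)=\F(1;y,z)\qquad(y,z\in\D'),
\end{align}
first for $y\ne z$, and then for $y=z$ by continuity in $y$. The two square roots $w$
of $uv$ lie in $\D'$, and $\ell(uvt^2)=\sum_w\ell(wt)$. Hence
$\F(2;uv,z)=\sum_wK(w,z)$ by \eqref{defn} and \eqref{at1}. Applying \eqref{two} to
$\F(\frac12;u,uv)$, we find
\begin{align*}
E(1;u,v)&=\ell(u)\ell(uv)+\F(1;u,v)+\F(2;uv,u)-\F(2;uv,v)\\
&=\ell(u)\ell(uv)+K(u,v)+\sum_{w^2=uv}\bigl\{K(w,u)-K(w,v)\bigr\}.
\end{align*}
On the other hand, \eqref{short eqn} shows that
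\begin{align*}
E(x;u,v)=E(1;u,v)-\left(\frac1{x+1}-\frac12\right)\Li(uv).
\end{align*}
Now insert the definition \eqref{K}. The terms $\Li(w)$ cancel, while
$\Li(\frac{u}{u-1})$ and $\Li(\frac{v}{v-1})$ get the coefficients $2$ and $1-2=-1$.
After $w$ is renamed $-w$, the result is \eqref{three} term for term.
\end{proof}

\subsection{Proof of the six-term equation}

\begin{proof}[Proof of Theorem \ref{main}(3)]
We use the classical inversion and reflection formulas
\cite[Chapter I, Section 2]{zagierdilog}:
\begin{align}
\Li(z)+\Li(z^{-1})&=-\frac{\pi^2}{6}-\frac12\log^2(-z)
&&(z\notin[0,\infty)),\label{inv}\\
\Li(s)+\Li(1-s)&=\frac{\pi^2}{6}-\log(s)\log(1-s)
&&(s\notin(-\infty,0]\cup[1,\infty)).\nonumber
\end{align}
For $z\in\D_1'$ the number $s=z/(z-1)$ has real part $\frac12$, and
$1-s=1/(1-z)=z^{-1}/(z^{-1}-1)$. So the reflection formula reads
\begin{align}\label{refl}
\Li\left(\frac{z}{z-1}\right)+\Li\left(\frac{z^{-1}}{z^{-1}-1}\right)
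=\frac{\pi^2}{6}+\log\left(\frac{z}{z-1}\right)\ell(z).
\end{align}
Add \eqref{three} for $(u,v)$ and for $(u^{-1},v^{-1})$. Apply \eqref{inv} with $z=u$
and $z=uv$, and \eqref{refl} with $z=v$ and $z=u$. The constants arising from $\Li(u)$,
$-\Li(\frac v{v-1})$ and $2\Li(\frac u{u-1})$ add up to $(-1-1+2)\pi^2/6=0$, and we
obtain the first two lines on the right of \eqref{six}. The third line consists of the
remaining dilogarithms for $(u,v)$. The fourth consists of those for $(u^{-1},v^{-1})$,
because
\begin{align*}
\frac{u^{-1}-v^{-1}}{1-v^{-1}}=\frac{u-v}{u(1-v)},\qquad
\frac{z^{-1}+w^{-1}}{z^{-1}-1}=\frac{1+z/w}{1-z}\quad(z=u,v),
\end{align*}
and $u/w$ and $v/w$ run through the square roots of $u/v$ and $v/u$ as $w$ runs through
those of $uv$.
\end{proof}

\end{document}
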